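\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Open Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PN}{\mathcal{P}(\N)}
\newcommand{\Baire}{\N^\omega}
\newcommand{\cantor}{2^\omega}
\newcommand{\bS}[1]{\mathbf{\Sigma}^0_{#1}}
\newcommand{\bP}[1]{\mathbf{\Pi}^0_{#1}}
\newcommand{\bDe}[1]{\mathbf{\Delta}^0_{#1}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\seg}{{\upharpoonright}}

\begin{document}

\title{The Hausdorff-Kuratowski Theorem in General Topological Spaces\\
and Its Exceptional Level}
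\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In which topological spaces is every $\bDe{\xi+1}$ set a transfinite difference of $\bS\xi$ sets? This is so in Polish spaces, by the Hausdorff-Kuratowski theorem, and de Brecht proved it in quasi-Polish spaces. Becher and Grigorieff derived the level $\xi=1$ from Baire category alone and asked what is needed for the higher levels. We answer their question, with no definability assumption on the space. A second countable $T_0$ space satisfies all levels if and only if player Empty has no winning strategy in the convergent Choquet game. It satisfies the first level if and only if it is completely Baire. In that case it also satisfies every level $\xi\geq3$ and the theorems of Lusin, Novikov and Suslin, but it may fail the level $\xi=2$. Under the continuum hypothesis, we show that there is no other constraint on the set of levels that hold in a space. We also obtain versions of the Hausdorff-Kuratowski and Lusin theorems for spaces with no countable basis, including all continuous domains.
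\end{abstract}

\section{Introduction}

The Hausdorff-Kuratowski theorem describes the ambiguous Borel classes of a Polish space from below. Its $\xi$-th level, for $1\leq\xi<\omega_1$, is the equality
$$
(\HK_\xi)\qquad\qquad
\bDe{\xi+1}(E)=\bigcup_{\alpha<\omega_1}\bD_\alpha(\bS\xi(E)),
$$
and $\HK_1$ is Hausdorff's theorem. This result has served as a test for the extension of descriptive set theory to $T_0$ spaces. Selivanov (2005) proved $\HK_1$ for $\omega$-algebraic domains, and de Brecht (2013) proved all levels for quasi-Polish spaces. Later, Selivanov (2017) extended Suslin's theorem, the non-collapse theorem and sufficiently high levels of the Hausdorff-Kuratowski theorem to Borel subspaces of the Scott domain $\PN$. In all these results the space is complete, or Borel in a complete space. Becher and Grigorieff (2015) showed that $\HK_1$ needs much less: a countable basis and the Baire property in closed subspaces. They asked which topological conditions give the higher levels (\S3.6 of their paper).

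In this paper we solve that problem. For a second countable $T_0$ space $E$ we prove the following.
\begin{itemize}
\item All levels hold in $E$ if and only if Empty has no winning strategy in the convergent Choquet game. This is the counterpart of de Brecht's theorem that $E$ is quasi-Polish if and only if Nonempty has a winning strategy in that game.
\item $\HK_1$ implies $\HK_\xi$ for every $\xi\geq3$, but does not imply $\HK_2$. It also implies Lusin's and Novikov's separation theorems, Suslin's theorem and, if $E$ is uncountable, the non-collapse of the Borel hierarchy.
\item Under the continuum hypothesis (CH), every set of levels compatible with the previous item is the set of levels that hold in some $E$.
\end{itemize}
Thus the hypothesis of Becher and Grigorieff supports the main classical theorems on Borel sets, with one level of one theorem as an exception.

The closest earlier work is de Brecht's (2018) extension of Hurewicz's theorem, which we use. He introduced the space $S_0$, showed that it is completely Baire, and noted that it has no finite non-empty locally closed subset. The failure of $\HK_2$ in $S_0$ is easy to see from this work. What we add is that, among completely Baire spaces, $S_0$ is the only obstruction at level $2$ and there is no obstruction at any higher level. For separable metrizable spaces, the first two items, in which the exception then disappears, can be deduced from Kechris, Louveau and Woodin (1987) and Debs (1988). Our covering arguments adapt the method of the former paper to non-Hausdorff spaces.

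The paper is organized as follows. \S\ref{s:prelim} fixes notation and collects known facts. \S\ref{s:arbitrary} deals with spaces of arbitrary weight. Theorem~\ref{thm:stable} characterizes those whose products with quasi-Polish spaces satisfy a transfinite Hausdorff-Kuratowski theorem. Theorems~\ref{thm:cluster} and~\ref{thm:lusin} derive this theorem, and Lusin separation, from a game condition that holds in all continuous domains and all locally compact sober spaces.

\S\ref{s:full} contains the characterization of the second countable spaces that satisfy all levels (Theorem~\ref{thm:full}). \S\ref{s:cb} is about completely Baire spaces. Theorem~\ref{thm:cb} is deduced there from a covering theorem for analytic sets which holds up to a countable error. That error is the source of the exception at level~$2$. In \S\ref{s:spectra} we determine under CH all possible sets of levels (Theorem~\ref{thm:spectra}). We do not know whether CH can be removed from this last result. Everything else is proved in ZFC.

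\section{Preliminary Notions and Known Results}\label{s:prelim}

We identify $n\in\N$ with $\{0,\ldots,n-1\}$. For $s\in\N^{<\omega}$, $[s]$ is the set of elements of $\Baire$ that extend $s$. The letters $\xi,\eta$ denote non-zero countable ordinals.

\subsection{Borel and Hausdorff Hierarchies}

We use Selivanov's form of the Borel hierarchy. The class $\bS1(E)$ consists of the open sets. For $\xi\geq2$, $\bS\xi(E)$ consists of the countable unions of differences of sets from lower $\mathbf\Sigma$-classes. The classes of a subspace consist of the traces of the corresponding sets. For any ordinal $\theta$,
$$
D_\theta((A_\beta)_{\beta<\theta})=\bigcup\Big\{A_\beta\setminus\bigcup_{\gamma<\beta}A_\gamma\ \Big|\ \beta<\theta,\ \beta\text{ and }\theta\text{ have different parities}\Big\},
$$
and $\bD_\theta(\mathcal A)$ is the class of such sets with all $A_\beta$ in $\mathcal A$. The inclusion $\supseteq$ in $\HK_\xi$ holds in every space. A set is \emph{analytic} if it results from the Suslin operation applied to Borel sets.

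\begin{lemma}\label{l:basic}
\begin{enumerate}
\item Let $A\in\bD_\theta(\bS\xi(E))$, with $\theta$ arbitrary, and let $\emptyset\neq Y\subseteq E$. There is $U\in\bS\xi(E)$ such that $U\cap Y$ is non-empty and is either included in $A$ or disjoint from $A$.
\item If $E$ satisfies $\HK_\xi$ then so does every subspace $Y\in\bDe{\xi+1}(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Take the first $A_\beta$ that meets $Y$, or $U=E$ if there is none.

2. We have $\bDe{\xi+1}(Y)\subseteq\bDe{\xi+1}(E)$, and $D_\theta$ commutes with taking traces.
\end{proof}

\subsection{The Scott Domain and Quasi-Polish Spaces}

The Scott topology on $\PN$ has as a basis the sets $O_a=\{z\mid a\subseteq z\}$, for $a$ finite. Every second countable $T_0$ space embeds in it. The set $\PN$ also carries the Cantor topology, generated by the \emph{cylinders} $\{z\mid z\cap n=a\}$, where $n$ is the \emph{length} of the cylinder. Topological terms refer to the Scott topology unless they carry the prefix ``C-''.

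Cylinders are Boolean combinations of open sets. Hence C-closed sets are $\bP2$, C-$G_\delta$ sets are $\bP3$, and countable sets are $\bS3$. The two topologies have the same Borel sets and the same analytic sets. A non-empty analytic set is the range of a C-continuous map on $\Baire$.

A space is \emph{quasi-Polish} if it is homeomorphic to a $\bP2$ subspace of $\PN$. Polish spaces, and products of two quasi-Polish spaces, are quasi-Polish.

\begin{theorem}[de Brecht 2013]\label{thm:dB}
Let $Z$ be a non-empty quasi-Polish space.
\begin{enumerate}
\item A subspace of $Z$ is quasi-Polish if and only if it is $\bP2(Z)$.
\item $Z$ is the image of $\Baire$ under a continuous open map.
\item Any countably many $\bS\xi(Z)$ sets are open in some finer quasi-Polish topology included in $\bS\xi(Z)$. Hence any countably many $\bS{\xi+1}(Z)$ sets are $\bS2$ in such a topology.
\item $Z$ satisfies $\HK_\xi$ for every $\xi$.
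\end{enumerate}
\end{theorem}

\begin{lemma}\label{l:envelope}
Let $Z$ be quasi-Polish and $E\subseteq Z$. Suppose that every $\bS{\xi+1}(Z)$ superset of $E$ contains a $\bP{\xi+1}(Z)$ superset of $E$. Then $E$ satisfies $\HK_\xi$.
\end{lemma}

\begin{proof}
Let $A\in\bDe{\xi+1}(E)$, and let $A',B'\in\bS{\xi+1}(Z)$ have traces $A$ and $E\setminus A$. Take $H_0\in\bP{\xi+1}(Z)$ with $E\subseteq H_0\subseteq A'\cup B'$. Then $H=H_0\setminus(A'\cap B')$ is a $\bP{\xi+1}$ superset of $E$. Choose a quasi-Polish topology $\tau\subseteq\bS\xi(Z)$ in which $A'$, $B'$ and $Z\setminus H$ are $\bS2$. The space $(H,\tau)$ is quasi-Polish and $A'\cap H$ is $\bDe2$ in it. So $A'\cap H$ is a difference of countable length of $\tau$-open subsets of $H$. Now take traces on $E$.
\end{proof}

\subsection{Completely Baire Spaces}

A space is \emph{completely Baire} if all its closed subspaces are Baire spaces. The next lemma is essentially known; see Becher and Grigorieff (2015) and de Brecht (2018). We include the proof because we need it without a countable basis.

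\begin{lemma}\label{l:cb}
Let $E$ be any topological space.
\begin{enumerate}
\item Dense $\bP2$ sets are comeager. If $E$ is completely Baire, so is every $\bP2$ subspace.
\item If $E$ is completely Baire, every $A\in\bDe2(E)$ equals $D_\theta((A_\beta)_{\beta<\theta})$ for an increasing sequence of open sets. If $E$ is second countable, $\theta$ can be taken countable.
\item If $E$ is not completely Baire, some non-empty locally closed set $L$ is the disjoint union of locally closed sets $R_n$, $n\in\N$, such that every non-empty relatively open subset of $L$ meets infinitely many $R_n$'s.
\item A second countable space satisfies $\HK_1$ if and only if it is completely Baire.
\end{enumerate}
\end{lemma}

\begin{proof}
1. A locally closed set with empty interior is nowhere dense, which gives the first assertion. A relatively closed subset of a $\bP2$ set is $\bP2$. So it is dense and comeager in its closure, which is a Baire space. Therefore it is a Baire space.

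2. Let $F_\beta=E\setminus\bigcup_{\gamma<\beta}A_\gamma$. Let $A_\beta$ be the largest open set whose trace on $F_\beta$ is included in $A$ (for $\beta$ odd) or in $E\setminus A$ (for $\beta$ even). If $F_\beta\neq\emptyset$, then by item 1 the sets $F_\beta\cap A$ and $F_\beta\setminus A$ are not both dense in $F_\beta$. So $F_{\beta+2}\neq F_\beta$. Take $\theta$ least even with $F_\theta=\emptyset$. It is countable if $E$ has a countable basis.

3. Let $L$ be a non-empty open meager subset of a closed subspace. Write $L$ as an increasing union of relatively closed nowhere dense sets, and take the successive differences.

4. One direction is item 2. For the other, take $L$ and $R_n$ as in item 3. Using a countable basis, choose $S\subseteq\N$ such that $A=\bigcup_{n\in S}R_n$ and $L\setminus A$ are both dense in $L$. The set $A$ is $\bDe2$, and Lemma~\ref{l:basic} applied to $Y=L$ shows that $\HK_1$ fails.
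\end{proof}

Let $S_2$ be the space of rationals, $S_1$ the set $\N$ with the cofinite topology, and $S_D$ the set $\N$ with the final segments as open sets. None of them is a Baire space. Let $S_0$ be $\N^{<\omega}$ with the least topology in which every cone $\{\tau\mid\tau\text{ extends }\sigma\}$ is closed.

\begin{theorem}[de Brecht 2018]\label{thm:hurewicz}
The space $S_0$ is completely Baire. A co-analytic subspace of $\PN$ which is not quasi-Polish has a $\bP2$ subspace homeomorphic to $S_2$, $S_1$, $S_D$ or $S_0$.
\end{theorem}

\begin{proposition}\label{p:S0}
The space $S_0$ does not satisfy $\HK_2$.
\end{proposition}

\begin{proof}
Since $S_0$ is countable, all its subsets are $\bDe3$. Let $A$ be the set of sequences of even length. A closed set containing $\sigma$ contains every $\sigma i$, and an open set containing $\sigma$ contains all but finitely many $\sigma i$. So every non-empty $\bS2$ set meets both $A$ and its complement. Apply Lemma~\ref{l:basic}.
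\end{proof}

\subsection{Two Variants of the Choquet Game}

In round $n$ of the Choquet game on $E$, Empty plays a point $x_n$ and an open set $U_n$ with $x_n\in U_n\subseteq V_{n-1}$, where $V_{-1}=E$. Nonempty answers with an open set $V_n$ such that $x_n\in V_n\subseteq U_n$.

\begin{definition}
\begin{enumerate}
\item In the \emph{convergent game}, Nonempty wins if the $V_n$'s are a neighborhood basis of a point of $\bigcap_nV_n$.
\item In the \emph{cluster game}, Nonempty wins if $(x_n)_{n\in\N}$ has a cluster point in $\bigcap_nV_n$.
\item $E$ has the \emph{cluster property} if Empty has no winning strategy in the cluster game.
\end{enumerate}
\end{definition}

The first winning condition is that of Dorais and Mummert (2010). Conditions of the second kind go back to Christensen (1981). A play won by Nonempty in the convergent game is also won by Nonempty in the cluster game.

\begin{example}\label{ex:cluster}
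In convergent approximation spaces, and so in all continuous domains, Nonempty has a winning strategy in the convergent game (Becher and Grigorieff 2015). These spaces have the cluster property.

So do all $G_\delta$ subspaces of locally compact sober spaces, in particular all \v Cech-complete spaces. Indeed, Nonempty can then make the $V_n$'s a neighborhood basis of a non-empty compact set $K$ (de Brecht \emph{et al.} 2019). The closure of $\{x_m\mid m\geq n\}$ meets every $V_k$, hence meets $K$. By compactness, $K$ contains a cluster point.
\end{example}

\section{Spaces of Arbitrary Weight}\label{s:arbitrary}

Any countably many Borel or analytic subsets of a space $E$ are built from a sequence $(G_n)_{n\in\N}$ of open sets. They are therefore inverse images of subsets of $\PN$ of the same classes under the continuous map $f(x)=\{n\mid x\in G_n\}$. We use this remark in both subsections.

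\subsection{The Transfinite Hausdorff-Kuratowski Theorem}

Without a countable basis, differences of uncountable length cannot be avoided. To see this, take a topological sum of $\omega_1$ Polish spaces carrying $\bDe2$ sets of unbounded levels. We allow any length, but keep a countability condition on the sets that are used.

\begin{definition}
A space $E$ satisfies the \emph{transfinite Hausdorff-Kuratowski theorem} if, for every $\xi$ and every $A\in\bDe{\xi+1}(E)$, the following holds. There is a topology $\tau$, generated by that of $E$ and countably many $\bS\xi(E)$ sets, such that $A=D_\theta((A_\beta)_{\beta<\theta})$ for some ordinal $\theta$ and some increasing sequence of $\tau$-open sets.
\end{definition}

Observe that all $\tau$-open sets are in $\bS\xi(E)$.

\begin{theorem}\label{thm:stable}
For any topological space $E$, the following conditions are equivalent.
\begin{enumerate}
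\item[(i)] $E\times\cantor$ is completely Baire.
\item[(ii)] For every quasi-Polish space $Z$, the space $E\times Z$ satisfies the transfinite Hausdorff-Kuratowski theorem.
\item[(iii)] Every $\bDe2$ subset of $E\times\cantor$ is a difference, of some length, of open sets.
\end{enumerate}
If they hold and $E$ is second countable, then $E$ satisfies $\HK_\xi$ for every $\xi$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). By Lemma~\ref{l:cb}, $E\times\Baire$ is completely Baire. Continuous open images of completely Baire spaces are completely Baire. So $E\times Z$ is completely Baire for every quasi-Polish $Z$. In particular each $E\times Z$ satisfies (i), and it suffices to prove the transfinite theorem for $E$.

Let $A\in\bDe{\xi+1}(E)$. Take $f$ as above and $A',B'\in\bS{\xi+1}(\PN)$ with inverse images $A$ and $E\setminus A$. Let $Z$ be $\PN$ with a finer quasi-Polish topology, included in $\bS\xi(\PN)$, in which $A'$ and $B'$ are $\bS2$. The graph
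$$
\{(x,z)\mid\forall n\ (x\in G_n\Leftrightarrow n\in z)\}
$$
of $f$ is $\bP2$ in $E\times Z$, hence completely Baire. It is homeomorphic to $(E,\tau)$, where $\tau$ is generated by the topology of $E$ and the inverse images under $f$ of a countable basis of $Z$. Since $A$ is $\bDe2$ for $\tau$, item 2 of Lemma~\ref{l:cb} applies. If $E$ is second countable then so is $\tau$, and the length is countable.

(ii)$\Rightarrow$(iii) is the case $\xi=1$, $Z=\cantor$.

(iii)$\Rightarrow$(i). Suppose $Y=E\times\cantor$ is not completely Baire, and take $L,R_n\subseteq Y$ as in Lemma~\ref{l:cb}. The set $\bigcup_nR_n\times\{y\mid y(n)=0\}$ is $\bDe2$ in $Y\times\cantor$. It is dense and co-dense in $L\times\cantor$. Since $Y\times\cantor$ is homeomorphic to $Y$, Lemma~\ref{l:basic} contradicts (iii).
\end{proof}

\begin{theorem}\label{thm:cluster}
Every space with the cluster property satisfies the conditions of Theorem~\ref{thm:stable}.
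\end{theorem}

\begin{proof}
Since $\cantor$ is a $\bP2$ subspace of $\PN$ up to homeomorphism, it suffices to show that $E\times\PN$ is completely Baire. Let $F$ be closed in this product. Let $G$ be an open set meeting $F$, and let $G_n$, $n\in\N$, be open sets with dense traces on $F$.

We describe a strategy for Empty, who also chooses finite sets $a_n$. At round $n$ he holds an open set that meets $F$: it is $G$ if $n=0$, and $V_{n-1}\times O_{a_{n-1}}$ otherwise. In this set he picks a point $(x_n,z)\in F\cap G_n$. He then picks a neighborhood $U_n\times O_{a_n}$ of $(x_n,z)$ included both in this set and in $G_n$, and plays $(x_n,U_n)$. As $F$ is closed and $a_n\subseteq z$, we have $(x_n,a_n)\in F$. So $V_n\times O_{a_n}$ meets $F$, whatever Nonempty answers.

This strategy is not winning. In some play, $(x_n)$ has a cluster point $x\in\bigcap_nV_n$. The $a_n$'s increase, so they converge to their union $a$. Then $(x,a)$ is a cluster point of the sequence $(x_n,a_n)$, hence lies in $F$. It also lies in $G$ and in every $G_n$.
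\end{proof}

\subsection{Lusin's Separation Theorem}

Let $\mathcal B^*(E)$ be the least $\sigma$-algebra that contains the open sets and has the following property: if $C$ is covered by open sets $U$ such that $C\cap U\in\mathcal B^*(E)$, then $C\in\mathcal B^*(E)$. In a second countable space this is the Borel $\sigma$-algebra. Enlargements of this kind are usual in non-separable descriptive set theory. For separation theorems in Hausdorff spaces see Hansell, Jayne and Rogers (1985) and Holick\'y (1996), and for locales see Chen (2020).

\begin{theorem}\label{thm:lusin}
If $E$ has the cluster property, any two disjoint analytic subsets of $E$ are separated by a set in $\mathcal B^*(E)$.
\end{theorem}

\begin{proof}
We may assume that the two sets are $f^{-1}(g(\Baire))$ and $f^{-1}(h(\Baire))$, where $f:E\to\PN$ is continuous and $g,h:\Baire\to\PN$ are C-continuous. Put $A_s=f^{-1}(g([s]))$ and $B_t=f^{-1}(h([t]))$. Call an open set $U$ \emph{$(s,t)$-good} if some set in $\mathcal B^*(E)$ contains $A_s\cap U$ and is disjoint from $B_t\cap U$.

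A union of $(s,t)$-good sets $U_\gamma$, with separating sets $C_\gamma$, is $(s,t)$-good. Indeed, it has the separating set $C=\bigcup_\gamma\big((C_\gamma\cap U_\gamma)\setminus\bigcup_{\delta<\gamma}U_\delta\big)$, and induction on $\gamma$ shows that $C\cap\bigcup_{\delta<\gamma}U_\delta\in\mathcal B^*(E)$. So there is a closed set $K_{s,t}$ such that the good sets are exactly the open sets disjoint from $K_{s,t}$. Clearly $K_{s,t}\subseteq\overline{A_s}$.

\emph{Claim.} Suppose the open set $U$ meets $K_{s,t}$, and let $n\in\N$. There are proper extensions $s',t'$ of $s,t$ and $a\subseteq n$ such that $g(b)\cap n=h(c)\cap n=a$ for all $b\in[s']$, $c\in[t']$, and $U\cap f^{-1}(O_a)$ meets $K_{s',t'}$.

\emph{Proof of Claim.} Cover $[s]$ by sets $[s']$, with $s'$ a proper extension of $s$, on which $g(\cdot)\cap n$ is constant. Do the same for $[t]$ and $h$. If $U$ were good for all pairs $(s',t')$, with separating sets $C_{s',t'}$, then $\bigcup_{s'}\bigcap_{t'}C_{s',t'}$ would make it $(s,t)$-good. Fix a pair for which $U$ is not good. The two constants have a common value $a$, since otherwise the inverse image of a cylinder would separate $A_{s'}$ from $B_{t'}$. As both sets lie in $f^{-1}(O_a)$, the set $U\cap f^{-1}(O_a)$ is not $(s',t')$-good. This proves the Claim.

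Suppose the two analytic sets are not separated, and let $s_{-1},t_{-1}$ be the empty sequence. At round $n$, Empty applies the Claim to $V_{n-1},s_{n-1},t_{n-1},n$ and gets $s_n,t_n,a_n$. He plays $U_n=V_{n-1}\cap f^{-1}(O_{a_n})$ and a point $x_n\in U_n\cap K_{s_n,t_n}$. For $m\geq n$, the point $x_m$ lies in $\overline{A_{s_n}}$, hence in the closed set $\{x\mid f(x)\cap n\subseteq a_n\}$. So a cluster point $x\in\bigcap_nU_n$ would satisfy $f(x)\cap n=a_n$ for all $n$. This gives $f(x)=g(\bigcup_ns_n)=h(\bigcup_nt_n)$, which contradicts disjointness. Thus Empty has a winning strategy in the cluster game.
\end{proof}

\begin{corollary}
The transfinite Hausdorff-Kuratowski theorem and the conclusion of Theorem~\ref{thm:lusin} hold in all continuous domains, all convergent approximation spaces and all $G_\delta$ subspaces of locally compact sober spaces.
\end{corollary}

\section{The Second Countable Spaces That Satisfy All Levels}\label{s:full}

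Borel sets do not separate points that have the same neighborhoods, so nothing is lost by assuming $T_0$. We regard a second countable $T_0$ space as a subspace of $\PN$, through any embedding.

\begin{theorem}\label{thm:full}
For every $E\subseteq\PN$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $E$ satisfies $\HK_\xi$ for every $\xi$.
\item[(ii)] $E$ satisfies $\HK_1$ and $\HK_2$.
\item[(iii)] No $\bP2$ subspace of $E$ is homeomorphic to $S_2$, $S_1$, $S_D$ or $S_0$.
\item[(iv)] Every countable $\bP2$ subspace of $E$ is quasi-Polish.
\item[(v)] Empty has no winning strategy in the convergent game on $E$.
\item[(vi)] $E$ has the cluster property.
\item[(vii)] $E\times\cantor$ is completely Baire.
\item[(viii)] Every co-analytic superset of $E$ contains a quasi-Polish superset of $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) and (v)$\Rightarrow$(vi) are trivial. The implications (vi)$\Rightarrow$(vii)$\Rightarrow$(i) are Theorems~\ref{thm:cluster} and~\ref{thm:stable}, and (viii)$\Rightarrow$(i) follows from Lemma~\ref{l:envelope}.

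(ii)$\Rightarrow$(iii). By Lemma~\ref{l:cb}, $\HK_1$ excludes the first three spaces. By Lemma~\ref{l:basic} and Proposition~\ref{p:S0}, $\HK_2$ excludes $S_0$.

(iii)$\Rightarrow$(iv). Countable sets are co-analytic, so Theorem~\ref{thm:hurewicz} applies.

(iv)$\Rightarrow$(v). Suppose Empty has a winning strategy. We only consider plays that follow it and in which Nonempty answers $V_n=E\cap O_{x_n\cap k_n}$, with $k_0<k_1<\cdots$. Such an answer is legal whenever $k_n$ is large enough. A \emph{position} $p$ is a finite play of this kind ending with a move of Empty, and $x_p$ is its last point. Let $p\cdot k$ be the next position after the answer with parameter $k$. Every position counts as an extension of itself. If $q$ extends $p\cdot k$, then $x_q\supseteq x_p\cap k$.

Say that $q$ \emph{decides} $m$ if $x_r\cap m=x_q\cap m$ for all extensions $r$ of $q$. Every position $p$ has an extension that decides $m$. Indeed, choose an extension $r$ of $p$ with $x_r\cap m$ maximal for inclusion, and take $r\cdot k$ with $k\geq m$.

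We define positions $p_\sigma$ for $\sigma\in\N^{<\omega}$, starting from Empty's first move, and write $x_\sigma$ for $x_{p_\sigma}$. Given $p_\sigma$, choose legal parameters $k_{\sigma,i}>|\sigma|$ tending to infinity with $i$. Choose an extension $p_{\sigma i}$ of $p_\sigma\cdot k_{\sigma,i}$ that decides $k_{\sigma,i}$. Passing to a subsequence, we may assume that the points $x_{\sigma i}$ C-converge to some $y_\sigma\in\PN$.

Let $K_\sigma$ be the C-closure of $\{x_\tau\mid\tau\text{ extends }\sigma\}$. The set $K_{\sigma i}$ lies in the cylinder of length $k_{\sigma,i}$ around $x_{\sigma i}$. Therefore
$$
K_\sigma\subseteq\{x_\sigma,y_\sigma\}\cup\bigcup_iK_{\sigma i},
$$
and for each $b\in\Baire$ the set $\bigcap_nK_{b\seg n}$ has a single point $z_b$. So every point of $K=K_\emptyset$ is an $x_\sigma$, a $y_\sigma$ or a $z_b$.

No $z_b$ is in $E$. Indeed, the positions $p_{b\seg n}$ form an infinite play whose points $x_n$ C-converge to $z_b$. In this play the sets $x_n\cap k_n$ increase, and their union is $z_b$. If $z_b$ were in $E$, the $V_n$'s would be a neighborhood basis of it, and Empty would lose.

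Hence $Y=K\cap E$ is a countable $\bP2$ subspace of $E$, and it contains every $x_\sigma$. By (iv) and Theorem~\ref{thm:dB}, there are open sets $G_j,G'_j$ such that
$$
Y=\{z\in\PN\mid\forall j\ (z\in G_j\Rightarrow z\in G'_j)\}.
$$
We build $b$ step by step, considering each $j$ infinitely often. Suppose that $\sigma=b\seg n$ is known and $j$ is being considered. If $x_\sigma\in G_j$ then $x_\sigma\in G'_j$, and we choose $b(n)=i$ so large that $O_{x_\sigma\cap k_{\sigma,i}}\subseteq G'_j$. This ensures $z_b\in G'_j$. If $x_\sigma\notin G_j$, let $b(n)=0$. Now if $z_b\in G_j$, then $x_{b\seg n}\in G_j$ for all large $n$, so $z_b\in G'_j$. Thus $z_b\in Y\subseteq E$, a contradiction.

(vi)$\Rightarrow$(viii). Let $A=g(\Baire)$ be disjoint from $E$, with $g$ C-continuous. We must cover $A$ by a $\bS2$ set disjoint from $E$. Call an open subset of $\Baire$ \emph{small} if its image has such a cover. The union of all small sets is small. Let $N$ be its complement and put $N_s=N\cap[s]$. Suppose, towards a contradiction, that $N\neq\emptyset$.

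If an open set $U\subseteq\PN$ meets $g(N_s)$, then $U\cap\overline{g(N_s)}$ meets $E$. Otherwise this locally closed set, together with a cover of $g(\Baire\setminus N)$, would show that $[s]\cap g^{-1}(U)$ is small. But the latter set meets $N$.

We describe a strategy for Empty, with $s_{-1}$ the empty sequence. At round $n$ he holds an open set $V\subseteq\PN$ that has trace $V_{n-1}$ on $E$ and meets $g(N_{s_{n-1}})$; at the start, $V=\PN$. He picks $b\in N_{s_{n-1}}$ with $g(b)\in V$. He then picks an initial segment $s_n$ of $b$, longer than $s_{n-1}$, such that $g(\cdot)\cap n$ has a constant value $a_n$ on $[s_n]$. The set $V\cap O_{a_n}$ meets $g(N_{s_n})$. So he can play $U_n=V_{n-1}\cap O_{a_n}$ and a point $x_n\in U_n\cap\overline{g(N_{s_n})}$. Any open set with trace $V_n$ contains $x_n$, hence meets $g(N_{s_n})$, and he can go on.

For $m\geq n$ we have $x_m\cap n\subseteq a_n$. A cluster point $x\in\bigcap_nU_n$ would thus satisfy $x\cap n=a_n$ for all $n$. Then $x=g(\bigcup_ns_n)\in A$, which is impossible as $x\in E$. So this strategy is winning, contrary to (vi).
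\end{proof}

\begin{corollary}
A co-analytic subspace of $\PN$ satisfies all levels of the Hausdorff-Kuratowski theorem if and only if it is quasi-Polish.
\end{corollary}

\begin{remark}
In general the class described by Theorem~\ref{thm:full} is larger than that of quasi-Polish spaces. For instance, it contains every Bernstein subset of $\cantor$, since an analytic set disjoint from such a set is countable. Condition (viii) is a transfer principle: any countably many inclusions between Borel sets that hold on $E$ also hold on some quasi-Polish space containing $E$.
\end{remark}

\section{Completely Baire Spaces and the Exceptional Level}\label{s:cb}

Condition (viii) fails for $S_0$. We now show that a weaker condition holds in every completely Baire subspace of $\PN$.

\subsection{Schemes and Peaks}

\begin{definition}
A \emph{scheme in $E\subseteq\PN$} is a family $(x_\sigma,M_\sigma)_{\sigma\in\N^{<\omega}}$ such that, for every $\sigma$,
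\begin{enumerate}
\item[(a)] $M_\sigma$ is a cylinder of length at least $|\sigma|$, and $x_\sigma\in E\cap M_\sigma$;
\item[(b)] the $M_{\sigma i}$, $i\in\N$, are pairwise disjoint subsets of $M_\sigma$, and each cylinder around $x_\sigma$ includes all but finitely many of them;
\item[(c)] no element of $M_{\sigma i}$ is a subset of $x_\sigma$.
\end{enumerate}
For $b\in\Baire$, the \emph{branch point} $z_b$ is the unique element of $\bigcap_nM_{b\seg n}$.
\end{definition}

\begin{lemma}\label{l:scheme}
If $E$ is completely Baire, every scheme in $E$ has a branch point in $E$.
\end{lemma}

\begin{proof}
By (b) and induction on $n$, carried out for all schemes at once, the set
$$
\{x_\sigma\mid|\sigma|<n\}\cup\bigcup_{|\sigma|=n}M_\sigma
$$
is C-closed. The intersection of these sets consists of the $x_\sigma$'s and the branch points, and it is $\bP2$. If no branch point is in $E$, then $Q=\{x_\sigma\mid\sigma\in\N^{<\omega}\}$ is $\bP2$ in $E$. So $Q$ is a Baire space.

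Since $Q$ is countable, the closure in $Q$ of some $\{x_\sigma\}$ includes a non-empty open subset $U$ of $Q$. Then $x_\sigma\in U$, and all elements of $U$ are subsets of $x_\sigma$. By (b), $U$ contains some $x_{\sigma i}$. This contradicts (c).
\end{proof}

Condition (c) is what rules out the behavior of $S_0$. The next lemma says that it can be met at all but countably many points. Call $x\in Y$ a \emph{peak} of $Y\subseteq\PN$ if, for some cylinder $M$ around $x$, all elements of $Y\cap M$ are subsets of $x$.

\begin{lemma}\label{l:peak}
Let $Y\subseteq\PN$.
\begin{enumerate}
\item $Y$ has only countably many peaks.
\item Suppose $x_\sigma\in Y\cap M_\sigma$ is not a peak of $Y$, where $M_\sigma$ is a cylinder. There are cylinders $M_{\sigma i}$ of length greater than $|\sigma|$ that meet $Y$ and satisfy (b) and (c).
\end{enumerate}
\end{lemma}

\begin{proof}
1. A peak is the greatest element of $Y\cap M$ for some cylinder $M$.

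2. Choose distinct points $y_i\in Y\cap M_\sigma$, with $y_i\not\subseteq x_\sigma$, that C-converge to $x_\sigma$. Take small enough cylinders around them.
\end{proof}

\subsection{A Covering Theorem}

For metrizable $E$, the next statement holds with $F\cap E=\emptyset$, by the theorem of Kechris, Louveau and Woodin (Kechris 1995, Theorem 21.22). The same is true in general when $A$ is $\bP2$, by a lemma in \S5 of de Brecht (2018).

\begin{theorem}\label{thm:cover}
Let $E\subseteq\PN$ be completely Baire and let $A$ be an analytic set disjoint from $E$. Then $A$ is included in a C-$F_\sigma$ set $F$ such that $F\cap E$ is countable. Consequently, every co-analytic superset of $E$ contains a $\bDe4$ superset of $E$.
\end{theorem}

\begin{proof}
Let $A=g(\Baire)$ with $g$ C-continuous. Call an open subset of $\Baire$ \emph{small} if its image is included in a C-$F_\sigma$ set with countable trace on $E$. The union of all small sets is small. Suppose its complement $N$ is non-empty, and let $Y_s$ be the C-closure of $g(N\cap[s])$. If $[s]$ meets $N$, then $Y_s\cap E$ is uncountable, since otherwise $[s]$ would be small.

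We build a scheme in $E$, together with sequences $s_\sigma$ such that $[s_\sigma]$ meets $N$ and $g([s_\sigma])\subseteq M_\sigma$. Start with $s_\emptyset$ empty and $M_\emptyset=\PN$. Given $s=s_\sigma$ and $M_\sigma$, we have $Y_s\subseteq M_\sigma$. By Lemma~\ref{l:peak} we can choose $x_\sigma\in Y_s\cap E$ which is not a peak of $Y_s$, and then cylinders $M_{\sigma i}$ that meet $Y_s$. Each $M_{\sigma i}$ meets $g(N\cap[s])$. By continuity there is a proper extension $s_{\sigma i}$ of $s$ such that $[s_{\sigma i}]$ meets $N$ and $g([s_{\sigma i}])\subseteq M_{\sigma i}$.

Every branch point $z_b=g(\bigcup_ns_{b\seg n})$ lies in $A$. This contradicts Lemma~\ref{l:scheme}. So $N=\emptyset$, which gives $F$.

Finally, $(\PN\setminus F)\cup(F\cap E)$ contains $E$ and is disjoint from $A$. It is the union of a $\bP3$ set and a $\bS3$ set, hence is $\bDe4$.
\end{proof}

\subsection{Descriptive Set Theory in Completely Baire Spaces}

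\begin{theorem}\label{thm:cb}
Let $E$ be a second countable $T_0$ space which satisfies $\HK_1$ or, equivalently, is completely Baire.
\begin{enumerate}
\item $E$ satisfies $\HK_\xi$ for every $\xi\geq3$.
\item $E$ satisfies $\HK_2$ if and only if it has no $\bP2$ subspace homeomorphic to $S_0$.
\item If analytic subsets $A_n$ of $E$, $n\in\N$, have empty intersection, then they have Borel supersets with empty intersection. In particular, disjoint analytic sets are separated by a Borel set, and a set is Borel if and only if it and its complement are analytic.
\item If $E$ is uncountable, then $\bS\xi(E)\neq\bP\xi(E)$ for every $\xi$, and some analytic subset of $E$ is not Borel.
\end{enumerate}
\end{theorem}

\begin{proof}
1. For $\xi\geq3$ we have $\bDe4\subseteq\bP{\xi+1}$. Apply Theorem~\ref{thm:cover} and Lemma~\ref{l:envelope}.

2. No $\bP2$ subspace of $E$ is homeomorphic to $S_2$, $S_1$ or $S_D$. Apply Theorem~\ref{thm:full}.

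3. Write $A_n=A'_n\cap E$ with $A'_n$ analytic in $\PN$. Theorem~\ref{thm:cover} gives a Borel set $H\supseteq E$ disjoint from $\bigcap_nA'_n$. Apply Novikov's theorem (Kechris 1995, Theorem 28.5) to the sets $A'_n\cap H$ in the Cantor topology, and take traces on $E$.

4. Remove from $E$ all cylinders that meet it in a countable set. The remaining set $Y$ is non-empty, and each cylinder that meets $Y$ meets it in an uncountable set. By Lemma~\ref{l:peak} there is a scheme in $Y$, hence in $E$. Its set $T$ of branch points is a C-$G_\delta$. The map $\pi:T\to\cantor$ given by $\pi(z_b)=(b(n)\bmod2)_{n\in\N}$ is C-continuous.

Fix $y\in\cantor$ and keep only the nodes $\sigma$ such that $\sigma(n)\equiv y(n)\pmod 2$ for all $n<|\sigma|$. After renumbering, this is again a scheme in $E$. So Lemma~\ref{l:scheme} gives $\pi(T\cap E)=\cantor$.

We conclude with Rec\l aw's diagonal argument (cf.\ Miller 1995). Let $\mathcal U\subseteq\cantor\times\PN$ be universal for the $\bS\xi$ sets (respectively, the analytic sets) of the Cantor topology. The set
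$$
D=\{z\in T\cap E\mid(\pi(z),z)\in\mathcal U\}
$$
is Borel (respectively, analytic) in $E$. The set $E\setminus D$ is not the trace of any section $\mathcal U_y$, as is seen at a point $z\in T\cap E$ with $\pi(z)=y$. So $E\setminus D$ is not $\bS\xi(E)$ (respectively, not analytic). If we had $\bS\xi(E)=\bP\xi(E)$, this class would contain all Borel sets.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item The space $S_0$ satisfies $\HK_\xi$ exactly when $\xi\neq2$.
\item A second countable $T_1$ space that satisfies Hausdorff's theorem satisfies all levels of the Hausdorff-Kuratowski theorem.
\item A co-analytic completely Baire subspace of $\PN$ is the union of a C-$G_\delta$ set and a countable set. In particular, it is $\bDe4$.
\end{enumerate}
\end{corollary}

\begin{proof}
Item 1 follows from Theorem~\ref{thm:cb} and Proposition~\ref{p:S0}. For item 2, note that $S_0$ is not $T_1$. For item 3, apply Theorem~\ref{thm:cover} to the complement of the space.
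\end{proof}

\section{Are There Other Implications Between the Levels?}\label{s:spectra}

Call $\{\xi\mid E\text{ satisfies }\HK_\xi\}$ the \emph{spectrum} of $E$. By Theorem~\ref{thm:cb}, a spectrum that contains $1$ contains every $\xi\geq3$. We show that, under CH, this is the only restriction. The main task is to make one level fail while the levels below it hold. A similar contrast between the first level and the higher ones occurs in M\'atrai's (2007) work on covering theorems for $\sigma$-ideals.

\subsection{A Fixed Point Lemma}

Fix $\xi\geq2$. Let $W=(\cantor)^\N$, with a compatible metric, and fix a homeomorphism $\langle\cdot,\cdot\rangle:\cantor\times W\to\cantor$. Let $\mathcal U\subseteq\cantor\times(\N\times\cantor)$ be a universal $\bS\xi$ set. Put
$$
T_k=\{\langle c,x\rangle\mid(c,k,\langle c,x\rangle)\in\mathcal U\},
\qquad
\lambda(w)=\{k\mid w_k\in T_k\}\quad\text{for }w\in W.
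$$
Let $A^0$ (respectively, $A^1$) be the set of $w$ such that $\lambda(w)$ is finite and has an even (respectively, odd) number of elements. Both sets are $\bS{\xi+1}$. Let $A=A^0\cup A^1$.

A map $\varphi:W\to W$ \emph{fixes $n$ coordinates} if $\varphi(x)_k=x_k$ for all $x$ and all $k<n$. In that case $\lambda(\varphi(x))\cap n=\lambda(x)\cap n$. The next lemma is a form of Kleene's recursion theorem.

\begin{lemma}\label{l:fix}
Let $n\in\N$ and let $R_k\in\bS\xi(W\times W)$ for $k\geq n$. There is a continuous $\varphi:W\to W$ that fixes $n$ coordinates and satisfies, for all $x$ and all $k\geq n$,
$$
k\in\lambda(\varphi(x))\iff(x,\varphi(x))\in R_k.
$$
\end{lemma}

\begin{proof}
Let $\Phi(c,x)=(x_0,\ldots,x_{n-1},\langle c,x\rangle,\langle c,x\rangle,\ldots)$. The set
$$
\{(k,\langle c,x\rangle)\mid k\geq n\text{ and }(x,\Phi(c,x))\in R_k\}
$$
is $\bS\xi$, so it is the section of $\mathcal U$ at some $c^*$. Put $\varphi(x)=\Phi(c^*,x)$. For $k\geq n$, we have $k\in\lambda(\varphi(x))$ if and only if $(c^*,k,\langle c^*,x\rangle)\in\mathcal U$, that is, if and only if $(x,\varphi(x))\in R_k$.
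\end{proof}

Let $\mathcal M_n$ be the set of continuous maps $\varphi:W\to W$ that fix $n$ coordinates and satisfy $\lambda\circ\varphi=\lambda$. It is a monoid under composition, and its elements preserve $A^0$ and $A^1$.

\begin{lemma}\label{l:two}
\begin{enumerate}
\item For every $C\in\bDe{\xi+1}(W)$ there is $w\in A$ such that $w\in C\Leftrightarrow w\in A^1$.
\item If $B\in\bP\xi(W)$ is disjoint from $A$, then for every $n$ there is $\varphi\in\mathcal M_n$ whose range is disjoint from $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The set $C$ is the pointwise limit of a sequence $(C_k)_{k\in\N}$ of $\bDe\xi$ sets (Kechris 1995, Exercise 22.17). Let $C_{-1}=\emptyset$. Apply Lemma~\ref{l:fix} with $n=0$ and $R_k=W\times(C_k\mathbin{\triangle}C_{k-1})$, and let $w$ be any value of $\varphi$. Then $\lambda(w)=\{k\mid w\in C_k\mathbin{\triangle}C_{k-1}\}$. This set is finite, and it has an odd number of elements exactly when $w\in C$.

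2. Apply Lemma~\ref{l:fix} with $R_k=\{(x,w)\mid k\in\lambda(x)\text{ and }w\notin B\}$. If $\varphi(x)\in B$, then $\lambda(\varphi(x))\subseteq n$, so $\varphi(x)\in A$. This is impossible. Hence $\varphi(x)\notin B$ for all $x$, and then $\lambda(\varphi(x))=\lambda(x)$.
\end{proof}

Every set in $\bD_\alpha(\bS\xi(X))$, for $X\subseteq W$ and $\alpha<\omega_1$, is the trace of a $\bDe{\xi+1}(W)$ set. So item 1 shows that the space $A$ fails $\HK_\xi$: its $\bDe{\xi+1}$ subset $A^0$ is not such a trace.

\subsection{Omitting a Single Level}

The construction below uses countable families of compact sets and fusion at limit stages, in the manner of Jensen (1970).

\begin{theorem}[CH]\label{thm:single}
For every $\xi\geq1$ there is $X_\xi\subseteq W$ that fails $\HK_\xi$ and has the following property. For every $\eta\geq2$ with $\eta\neq\xi$, each $\bS{\eta+1}(W)$ superset of $X_\xi$ contains a $\bP{\eta+1}(W)$ superset of $X_\xi$.
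\end{theorem}

\begin{proof}
For $\xi=1$, take a countable dense subset of $W$. It is $F_\sigma$ and is not a Baire space.

Let $\xi\geq2$. Write $\psi'\leq_n\psi$ if $\psi'=\psi\circ\varphi$ for some $\varphi\in\mathcal M_n$. This relation is reflexive and transitive. Using CH, list the Borel subsets of $W$ as $(B_\alpha)_{\alpha<\omega_1}$. We build non-empty countable sets $\mathcal C_\alpha\subseteq\mathcal M_0$ such that the $F_\sigma$ sets $H_\alpha=\bigcup_{\psi\in\mathcal C_\alpha}\psi(W)$ satisfy the following conditions.
\begin{enumerate}
\item[(a)] If $\beta<\alpha$, then $H_\alpha\subseteq H_\beta$.
\item[(b)] If $\beta<\alpha$, $\psi\in\mathcal C_\beta$ and $n\in\N$, then $\psi'\leq_n\psi$ for some $\psi'\in\mathcal C_\alpha$.
\item[(c)] If $B_\alpha$ is $\bP\xi$ and disjoint from $A\cap H_\alpha$, then it is disjoint from $H_{\alpha+1}$.
\end{enumerate}
Let $\mathcal C_0$ consist of the identity.

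\emph{Successor step.} If the hypothesis of (c) fails, let $\mathcal C_{\alpha+1}=\mathcal C_\alpha$. Otherwise, for each $\psi\in\mathcal C_\alpha$, the $\bP\xi$ set $\psi^{-1}(B_\alpha)$ is disjoint from $A$. For each $n$, Lemma~\ref{l:two} gives $\varphi\in\mathcal M_n$ whose range avoids this set. Let $\mathcal C_{\alpha+1}$ consist of the resulting maps $\psi\circ\varphi$, one for each pair $(\psi,n)$.

\emph{Limit step.} Let $\alpha$ be a limit ordinal. For each $\beta<\alpha$, $\psi_0\in\mathcal C_\beta$ and $n\in\N$, we put one map in $\mathcal C_\alpha$, as follows. Fix ordinals $\beta=\beta_0<\beta_1<\cdots$ with supremum $\alpha$. We choose inductively maps $\varphi_m$ such that
$$
\psi_m=\psi_0\circ\varphi_0\circ\cdots\circ\varphi_{m-1}\in\mathcal C_{\beta_m}.
$$
For $j\leq m$, put $\chi_{j,m}=\varphi_j\circ\cdots\circ\varphi_{m-1}$, which is the identity if $j=m$. By uniform continuity there is $n_m\geq n+m$ with the following property: if two points have the same first $n_m$ coordinates, then their images under each $\chi_{j,m}$, $j\leq m$, are at distance at most $2^{-m}$. By (b), choose $\varphi_m\in\mathcal M_{n_m}$ with $\psi_m\circ\varphi_m\in\mathcal C_{\beta_{m+1}}$.

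The maps $\chi_{j,m+1}=\chi_{j,m}\circ\varphi_m$ and $\chi_{j,m}$ are uniformly within $2^{-m}$ of each other. So, as $m\to\infty$, the maps $\chi_{j,m}$ converge uniformly to a continuous map $\chi_j$. This map fixes $n+j$ coordinates, and $\chi_0=\chi_{0,j}\circ\chi_j$ for every $j$. Since $\chi_{0,j}$ preserves $\lambda$, we get, for all $x$ and $j$,
$$
\lambda(\chi_0(x))\cap j=\lambda(\chi_j(x))\cap j=\lambda(x)\cap j.
$$
Hence $\chi_0\in\mathcal M_n$. We put $\psi_0\circ\chi_0$ in $\mathcal C_\alpha$, which ensures (b). This map equals $\psi_m\circ\chi_m$ for every $m$. So its range lies in every $H_{\beta_m}$, which ensures (a).

\emph{The set $X_\xi$.} For each $\alpha$ we put in $X_\xi$ at most two points of $A\cap H_\alpha$:
\begin{itemize}
\item a point of $B_\alpha$, if $B_\alpha$ meets $A\cap H_\alpha$;
\item a point $q$ such that $q\in B_\alpha\Leftrightarrow q\in A^1$, if $B_\alpha$ is $\bDe{\xi+1}$.
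\end{itemize}
To find $q$, take any $\psi\in\mathcal C_\alpha$, apply item 1 of Lemma~\ref{l:two} to $\psi^{-1}(B_\alpha)$, and let $q=\psi(w)$.

The set $X_\xi\cap A^0$ is $\bDe{\xi+1}$ in $X_\xi$. Because of the points $q$, it is not the trace of a $\bDe{\xi+1}(W)$ set. So $X_\xi$ fails $\HK_\xi$.

Now let $G\supseteq X_\xi$ be $\bS{\eta+1}$, and let $B_\alpha=W\setminus G$. No point of $B_\alpha$ was put in $X_\xi$, so $B_\alpha$ is disjoint from $A\cap H_\alpha$. By (a), the sets $X_\xi\setminus H_\alpha$ and $X_\xi\setminus H_{\alpha+1}$ are countable.

If $\eta>\xi$, take $(A\cap H_\alpha)\cup(X_\xi\setminus H_\alpha)$. This set lies between $X_\xi$ and $G$, and it is $\bS{\xi+1}$, hence $\bP{\eta+1}$.

If $2\leq\eta<\xi$, then $B_\alpha$ is $\bP\xi$. By (c), the set $H_{\alpha+1}\cup(X_\xi\setminus H_{\alpha+1})$ lies between $X_\xi$ and $G$. It is $F_\sigma$, hence $\bP{\eta+1}$.
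\end{proof}

\subsection{The Possible Spectra}

\begin{theorem}[CH]\label{thm:spectra}
A set $S$ of non-zero countable ordinals is the spectrum of a second countable $T_0$ space if and only if either $1\notin S$ or $S$ contains every countable $\xi\geq3$. Every $S$ with $1\notin S$ is the spectrum of a subspace of the Cantor space.
\end{theorem}

\begin{proof}
The condition is necessary by Theorem~\ref{thm:cb}. The two admissible sets that contain $1$ are the spectra of $\cantor$ and of $S_0$.

Suppose $1\notin S$, and let $I$ be the set of non-zero countable ordinals outside $S$. Choose distinct points $\ell_\xi$, $\xi\in I$, in a Bernstein subset of $\cantor$. Put
$$
E=(\cantor\times W)\setminus\bigcup_{\xi\in I}\{\ell_\xi\}\times(W\setminus X_\xi).
$$
For $\xi\in I$, the space $E$ has a closed subspace homeomorphic to $X_\xi$. So it fails $\HK_\xi$, by Lemma~\ref{l:basic}.

Let $\eta\in S$ and let $G\supseteq E$ be $\bS{\eta+1}$ in $\cantor\times W$. The projection to $\cantor$ of the complement of $G$ is an analytic subset of a Bernstein set. So it is countable, say equal to $\{\ell_\xi\mid\xi\in J\}$ with $J\subseteq I$. For $\xi\in J$, Theorem~\ref{thm:single} gives a $\bP{\eta+1}$ set $P_\xi$ between $X_\xi$ and the section of $G$ at $\ell_\xi$. The complement of $\bigcup_{\xi\in J}\{\ell_\xi\}\times(W\setminus P_\xi)$ is a $\bP{\eta+1}$ set between $E$ and $G$. By Lemma~\ref{l:envelope}, $E$ satisfies $\HK_\eta$.
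\end{proof}

\begin{corollary}
Assume that ZFC is consistent. For second countable spaces, ZFC proves no implication between levels of the Hausdorff-Kuratowski theorem other than the trivial ones and those that follow from $\HK_1\Rightarrow\HK_\xi$, $\xi\geq3$.
\end{corollary}

\begin{remark}
Becher and Grigorieff also asked whether the Hausdorff-Kuratowski theorem holds in all approximation spaces. It can fail at every level, in ZFC. Take $S=\emptyset$ in the last proof, and for $\xi\geq2$ use the set $A$ of level $\xi$ in place of $X_\xi$. The resulting space $E$ has empty spectrum. Add a point $\top$, and take as non-empty open sets the sets $U\cup\{\top\}$ with $U$ open in $E$. Reverse inclusion is an approximation relation on these sets, and $E$ is a closed subspace.
\end{remark}

\begin{remark}
Gaps in the spectrum do not occur for Borel subspaces $E$ of Polish spaces. For such a space, $\HK_\xi$ holds if and only if $E$ is $\bP{\xi+1}$. One direction is Lemma~\ref{l:envelope}. For $\xi=1$, the other is Hurewicz's theorem. For $\xi\geq2$, if $E$ is not $\bP{\xi+1}$, then every $\bS{\xi+1}$ subset of the Cantor space is homeomorphic to a closed subspace of $E$ (Louveau and Saint Raymond 1987). This applies to $A$, which fails $\HK_\xi$.
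\end{remark}

\begin{problem}
Does Theorem~\ref{thm:spectra} hold in ZFC? In particular, is it consistent that $\HK_2$ implies $\HK_3$ for all subspaces of the Cantor space?
\end{problem}

\end{document}
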